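\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Do}{\mathsf{D}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\s}{\sigma}
\newcommand{\PP}{\mathbf{P}}

\begin{document}
\title[Davenport's constant in rank three]{Davenport's constant in rank three: the multipliers eight and twelve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davenport's constant of $C_{n_1}\oplus C_{n_2}\oplus C_{n_3}$, where $n_1\mid n_2\mid n_3$, is conjectured to be $n_1+n_2+n_3-2$. We prove this for the groups $C_{mp^a}\oplus C_{mp^b}\oplus C_{mp^c}$ and $C_m\oplus C_m\oplus C_{mn}$, where $m\in\{8,12\}$, $p$ is any prime and $n$ is any positive integer. In particular, the constants of $C_{40}^3$ and $C_{60}^3$ are $118$ and $178$. The main step is to show that the corresponding groups with $m=4$ have van Emde Boas's coset property.
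\end{abstract}
\maketitle

\section{Introduction}

How many elements of a finite abelian group $G$ are needed to guarantee that some of them add up to zero? The answer is Davenport's constant $\Do(G)$, which has been studied since the 1960s because of its role in the arithmetic of number fields. Background can be found in the survey \cite{GG} and the monograph \cite{GHK}.

If $G\cong C_{n_1}\oplus\dots\oplus C_{n_r}$ with $n_1\mid\dots\mid n_r$, then $\Do(G)\ge 1+\sum_{i=1}^r(n_i-1)$. Equality holds for $p$-groups and for groups of rank at most two \cite{O1,O2}, and it can fail in rank four \cite{GS}. In rank three equality is conjectured (see \cite{Gao,GG}), and this is among the oldest open problems on zero-sums.

Many of the known cases arise from a simpler group by multiplying its three invariants by a small integer $m$. For the groups $C_m\oplus C_m\oplus C_{mn}$ the conjecture was proved for $m=2$ by van Emde Boas \cite{vEB}, for $m=3$ by Bhowmik and Schlage-Puchta \cite{BS}, and for $m\in\{4,6\}$ by Schmid \cite{S}. For the groups $C_{mp^a}\oplus C_{mp^b}\oplus C_{mp^c}$ the cases $m=2$ and $(m,p)=(3,2)$ are classical \cite{vEB,vEBK}, and Pop, Rad and \c{T}urca\c{s} \cite{PRT} recently settled $m\in\{3,4\}$ with the help of a computer. In another direction, Gao, Geroldinger, Wang and Zeng \cite{GGWZ} proved that $\Do(C_n^3)=3n-2$ for all $n$ beyond a threshold, which their proof does not make explicit.

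In this paper we settle the cases $m=8$ and $m=12$ for both families (Theorem \ref{thm_main}). The conjecture for arbitrary groups of rank three remains open.

We apply the Inductive Method \cite[Section 5.7]{GHK} three times in succession. Over the initial group, the elements that extend a long zero-sum free sequence are zeros of a polynomial of small degree. After the invariants are doubled, such a polynomial need not exist. We show that it can then be replaced by an affine function plus four characters, and that this suffices to pass through a second doubling. The last doubling, or tripling, uses known ideas from \cite{vEB} and \cite{PRT}. No computation is needed for $m=8$. For $m=12$ we quote one computer-assisted fact on $C_3^3$ from \cite{PRT}.

\section{Notation and terminology}

All groups are finite, abelian and written additively; $C_n$ is a cyclic group of order $n$, and $\F_\ell$ is the field of prime order $\ell$. Write a group of rank at most three as $H=C_{n_1}\oplus C_{n_2}\oplus C_{n_3}$ with $n_1\mid n_2\mid n_3$, where $n_i=1$ is allowed. For a positive integer $m$ we put
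\[
\dd^*(H)=n_1+n_2+n_3-3,\qquad H^{(m)}=C_{mn_1}\oplus C_{mn_2}\oplus C_{mn_3}.
\]
If $G=H^{(m)}$, we identify $mG$ with $H$. Then $G/H\cong C_m^3$ and $\dd^*(G)=m\,\dd^*(H)+3(m-1)$.

A sequence $T$ over $G$ is a finite unordered list of elements of $G$, written as a product. Its length is $|T|$ and its sum is $\s(T)$. It is zero-sum free if no non-empty subsequence has sum zero. The largest length of a zero-sum free sequence is $\dd(G)=\Do(G)-1$. If $T$ is zero-sum free, then $T\cdot(-\s(T))$ is a minimal zero-sum sequence, so deleting any of its terms leaves a zero-sum free sequence.

For a zero-sum free sequence $T$ over $G$ we put
\[
\delta(T)=\dd^*(G)-|T|,\qquad X(T)=\{x\in G\colon Tx\text{ is zero-sum free}\}.
\]
By the preceding remark, $X(T)$ is invariant under $x\mapsto-\s(T)-x$.

For $f\colon G\to\F_\ell$ and $g\in G$, let $(\tau_gf)(x)=f(x+g)$. We say that $f$ has \emph{degree at most $j$} if it is annihilated by every product of $j+1$ operators of the form $1-\tau_g$. Thus translations preserve a degree bound and each $1-\tau_g$ lowers it by one. A function of degree at most $1$ is a constant plus a homomorphism, and only the zero function has negative degree.

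A set $X\subset G$ is \emph{$j$-separable modulo $\ell$} if there is a function $f\colon G\to\F_\ell$ of degree at most $j$ that vanishes on $X$ and satisfies $f(0)=1$. It is \emph{$j$-separable} if this holds for some prime $\ell$. For example, if $N\supset 2G$ is a subgroup of index $2^j$, then its indicator function is a product of $j$ affine functions modulo $2$, so $G\setminus N$ is $j$-separable.

\section{Formulation of result}

The following property carries the induction.

\begin{definition}
Let $k\ge1$. A group $G$ of rank at most three has \emph{Property $\PP_k$} if $\dd(G)=\dd^*(G)$ and $X(T)$ is $\delta(T)$-separable for each zero-sum free sequence $T$ over $G$ with $\delta(T)\le k$.
\end{definition}

Property $\PP_1$ implies that, for a zero-sum free sequence of length $\dd(G)-1$, the non-zero elements that are not subsums lie in a coset not containing $0$. In terms of van Emde Boas's invariant, this says $\nu(G)=\dd(G)-1$. See \cite{vEB,Gao,GY} for this invariant, and \cite{GWY} for the failure of the equality for general finite abelian groups.

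\begin{theorem}\label{thm_main}
Let $H$ be a group of one of the following types:
\begin{enumerate}
\item a $p$-group of rank at most three;
\item a cyclic group;
\item any group of rank at most three with Property $\PP_3$.
\end{enumerate}
Then $H^{(4)}$ has Property $\PP_1$, and
\[
\Do(H^{(m)})=\dd^*(H^{(m)})+1
\]
whenever $m$ divides $8$ or $12$.
\end{theorem}

Explicitly, for $m\in\{8,12\}$, every prime $p$, all $0\le a\le b\le c$ and all $n\ge1$,
\begin{align*}
\Do(C_{mp^a}\oplus C_{mp^b}\oplus C_{mp^c})&=m(p^a+p^b+p^c)-2,\\
\Do(C_m\oplus C_m\oplus C_{mn})&=m(n+2)-2.
\end{align*}
In particular $\Do(C_{40}^3)=118$, $\Do(C_{56}^3)=166$ and $\Do(C_{60}^3)=178$. The theorem gives $\Do(C_n^3)=3n-2$ for every $n\le 62$ other than $35$, $45$ and $55$. Further groups of type (3) are provided by Lemma \ref{lem_base}.

\section{Proof of the result}

After recalling the results we need, we verify Property $\PP_k$ for the initial groups and study a single doubling or tripling. The main argument, Proposition \ref{prop_four}, concerns two consecutive doublings.

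\subsection{Known results}

The first part of the next theorem is Olson's theorem on the augmentation ideal \cite{O1}. For the other parts see \cite[Chapter 5]{GHK}.

\begin{theorem}\label{thm_known}
\leavevmode
\begin{enumerate}
\item If $G$ is a $p$-group, then every function $G\to\F_p$ has degree at most $\dd^*(G)$, and $\dd(G)=\dd^*(G)$.
\item If $G=C_k\oplus C_n$ with $k\mid n$, then $\dd(G)=\dd^*(G)$, and every sequence of $2k+n-2$ terms over $G$ has a non-empty zero-sum subsequence of length at most $n$.
\item A minimal zero-sum sequence of length $n$ over $C_n$ consists of $n$ copies of a generator.
\end{enumerate}
\end{theorem}

The following facts are proved in \cite[Section 5.2]{PRT}, the first with computer assistance. We use them only for the tripling step. A \emph{zero set} of a sequence is a non-empty set of positions whose terms have sum zero.

\begin{theorem}\label{thm_ternary}
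Let $S$ be a sequence over $C_3^3$.
\begin{enumerate}
\item If $|S|=10$, there are integers $c_A$, indexed by the zero sets of $S$, such that $\sum_Ac_A=1$ and $\sum_{A\ni i}c_A=0$ for every position $i$.
\item Suppose $S$ has no zero set of size at most three. Then $S$ contains at most eight distinct elements, and if it contains eight, these have sum zero. If $|S|=13$, then $S$ has a zero set of size at least eleven.
\end{enumerate}
\end{theorem}

\subsection{The initial groups}

\begin{lemma}\label{lem_base}
A $p$-group of rank at most three has Property $\PP_k$ for every $k$. If $q_0<q$ are powers of a prime $p$, where $q_0=1$ is allowed, and $q\mid n$, then $C_{q_0}\oplus C_n$ has Property $\PP_{q-q_0}$. In particular, $C_6$ has Property $\PP_2$, and every other cyclic group has Property $\PP_3$.
\end{lemma}

\begin{proof}
Let $T$ be zero-sum free over a $p$-group. Apply $\prod_g(1-\tau_g)$, the product taken over the terms of $T$, to the indicator function of $\{0\}$ with values in $\F_p$. The result has degree at most $\delta(T)$. Its value at $x$ is a signed count of the subsequences of $T$ with sum $-x$, so it is $1$ at $0$ and vanishes on $X(T)$.

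Now let $H=C_{q_0}\oplus C_n$, and let $T$ be zero-sum free over $H$ with $\delta(T)=j\le q-q_0$. We have $H/qH\cong C_{q_0}\oplus C_q$. We can successively remove from $T$ exactly $n/q-1$ non-empty subsequences of length at most $q$ with sum in $qH$, because before each removal at least $q_0+2q-2-j\ge2q_0+q-2$ terms are left. Their sums form a zero-sum free sequence of maximal length over $qH\cong C_{n/q}$.

Let $R$ be the remainder, so that $|R|\ge q_0+q-2-j$. By maximality, $R$ is zero-sum free modulo $qH$, and so is $Rx$ for each $x\in X(T)$. The first part, applied to $H/qH$, shows that $X(T)$ is $j$-separable.

For the last statement, note that each $n\notin\{1,2,3,6\}$ is divisible by a prime power $q\ge4$.
\end{proof}

\subsection{One step of the Inductive Method}

Call a family $(y_i)$ of group elements \emph{balanced} if there are integers $c_i$ with $\sum c_i=1$ and $\sum c_iy_i=0$. The second part of the next lemma corresponds to the complementation construction in \cite[Section 2]{PRT}.

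\begin{lemma}\label{lem_balanced}
Let $K$ have Property $\PP_1$, let $T$ be zero-sum free over $K$, and let $(y_i)$ be a balanced family in $K$.
\begin{enumerate}
\item If all $y_i$ lie in $X(T)$, then $\delta(T)\ge2$.
\item If there is an $s\in K$ such that all sequences $Ty_i(s-y_i)$ are zero-sum free, then $\delta(T)\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
A function $f$ of degree at most $1$ satisfies $\sum c_if(y_i)=f(0)$, which gives (1). In (2), put $t=-\s(T)-s$. Then $Ty_i(s-y_i)t$ is a minimal zero-sum sequence, so $y_i\in X(Tt)$ for all $i$. Now apply (1) to $Tt$.
\end{proof}

Let $G=K^{(2)}$. By the \emph{class} of an element we mean its image in $G/K\cong C_2^3$. Given a zero-sum free sequence $T$ over $G$, we form a \emph{reduction} $(R,T')$ as follows. The set $R$ contains one term of $T$ from each non-zero class that occurs an odd number of times. The other terms outside $K$ are split into pairs of equal class. The sums of these pairs, together with the $z$ terms of $T$ that lie in $K$, form a zero-sum free sequence $T'$ over $K$. The quantities $\delta(T')$ and $X(T')$ always refer to $K$. Counting terms gives
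\begin{equation}\label{eq_def}
\delta(T)=2\delta(T')+3-|R|+z.
\end{equation}
A \emph{cycle} is a non-empty set $C\subset R$ with $\s(C)\in K$. Clearly
\begin{equation}\label{eq_X}
\begin{aligned}
\s(C)&\in X(T')&&\text{for each cycle }C,\\
x+\s(A)&\in X(T')&&\text{if }x\in X(T),\ A\subset R\text{ and }x+\s(A)\in K.
\end{aligned}
\end{equation}

Suppose $|R|=6$, and let $v$ be the missing non-zero class; it is the class of $\s(R)$. Identify $C_2^3$ with the group of even subsets of a four-element set so that $v$ is the full set. Then $R$ becomes the edge set of a complete graph on four vertices. The classes of opposite edges add up to $v$, and the cycles are the four triangles $t$ and the three quadrangles $Q$. Each edge lies on two cycles of either kind, so
\begin{equation}\label{eq_K4}
\sum_t\s(t)=\sum_Q\s(Q)=2\s(R).
\end{equation}
In particular, the seven cycle sums form a balanced family (cf.\ \cite[Section 5.1]{PRT}).

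The statement on $K^{(2)}$ in the next lemma goes back to van Emde Boas \cite{vEB}. We include the proof because we need the inequalities.

\begin{lemma}\label{lem_step}
Let $K$ have Property $\PP_1$. Then $\dd(K^{(m)})=\dd^*(K^{(m)})$ for $m\in\{2,3\}$. Moreover, for a zero-sum free sequence $T$ over $K^{(2)}$ we have $\delta(T)\ge z$ in general, $\delta(T)\ge z+1$ if $|R|=6$, and $\delta(T)\ge z+2$ if $|R|=7$.
\end{lemma}

\begin{proof}
Let $m=2$. We always have $\delta(T')\ge0$. If $|R|\ge4$, there is a cycle, so $\delta(T')\ge1$. If $|R|=6$, then $\delta(T')\ge2$ by \eqref{eq_K4} and Lemma \ref{lem_balanced}(1). If $|R|=7$, then $R$ is itself a cycle. Lemma \ref{lem_balanced}(2), applied with $s=\s(R)$ to the cycles of a six-element subset, gives $\delta(T')\ge3$. The claims for $m=2$ now follow from \eqref{eq_def}.

Let $m=3$, and suppose that there is a zero-sum free sequence of length $3\dd^*(K)+7$ over $K^{(3)}$. Remove non-empty subsequences of length at most three with sum in $K$ for as long as possible. Their sums form a zero-sum free sequence $T'$ over $K$; put $j=\delta(T')\ge0$. Let $S$ consist of $3j+7$ of the remaining terms. Modulo $K$ it has no zero set of size at most three, so $|S|\le16$ by Theorem \ref{thm_ternary}(2), and $j\le3$.

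If $j=0$, then $S$ has a zero set modulo $K$, since $\Do(C_3^3)=7$. If $j=3$, then $S$ consists of two zero sets of size eight, each of which splits into two zero sets. In both cases we can extend $T'$ by $j+1$ terms, which is impossible. If $j=1$, Theorem \ref{thm_ternary}(1) yields a balanced family in $X(T')$, contrary to Lemma \ref{lem_balanced}(1). If $j=2$, take a zero set of size at least eleven, with sum $s\in K$, and apply Theorem \ref{thm_ternary}(1) to ten of its terms. The resulting family contradicts Lemma \ref{lem_balanced}(2).
\end{proof}

Next we determine what remains of separability after a doubling. Characters of $G/2G$ are regarded as functions $G\to\{\pm1\}$. For a zero-sum free sequence $T$ over $G=K^{(2)}$ with $\s(T)\notin 2G$, let $\Omega$ be the set of the four characters $\chi$ of $G/2G$ with $\chi(\s(T))=-1$. We call $T$ \emph{quasi-linear} if there are an odd prime $\ell$, a homomorphism $\lambda\colon G\to\F_\ell$ and weights $w_\chi\in\F_\ell$ such that
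\begin{equation}\label{eq_ql}
F(x)=1+\lambda(x)-\frac12\sum_{\chi\in\Omega,\ \chi(x)=-1}w_\chi
\end{equation}
vanishes on $X(T)$.

\begin{lemma}\label{lem_transfer}
Let $T$ be zero-sum free over $G=K^{(2)}$, with reduction $(R,T')$. Suppose that $X(T')$ is $j$-separable, and put $i=2j+3-|R|$.
\begin{enumerate}
\item If $i\le1$, then $X(T)$ is $1$-separable.
\item If $i=2$, then $X(T)$ is $2$-separable or $T$ is quasi-linear.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\colon K\to\F_\ell$ witness the hypothesis. If $j=0$, then $X(T')$ is empty and we may take $\ell=2$. Let $f^0$ be the extension of $f$ by zero to $G$. For any signs $\varepsilon_g\in\{\pm1\}$, the function
\[
F=\prod_{g\in R}(1+\varepsilon_g\tau_g)f^0
\]
satisfies $F(0)=1$ and vanishes on $X(T)$, by \eqref{eq_X}.

Suppose $\ell=2$, and let $e_1,e_2,e_3$ generate $G$. Each operator $1-\tau_g$ lies in the ideal generated by the three operators $1-\tau_{e_k}$. A product of $2j+4$ of these contains $j+1$ factors of the form $(1-\tau_{e_k})^2=1-\tau_{2e_k}$, so it annihilates $f^0$. Hence $f^0$ has degree at most $2j+3$, and $F$ has degree at most $i$, as required.

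Now let $\ell$ be odd and $j\ge1$. If $\ell^N>j$, then $f$ is invariant under translation by $\ell^NK$, since $(1-\tau_g)^{\ell^N}=1-\tau_{\ell^Ng}$. Thus $x\mapsto f((\ell^N+1)x)$ extends $f$ to a function on $G$ of degree at most $j$, again denoted by $f$. We have $f^0=\frac18\sum_\chi\chi f$, the sum taken over the characters of $G/K$. Therefore
\[
F=\sum_\chi\chi f_\chi,\qquad f_\chi=\frac18\prod_{g\in R}\bigl(1+\varepsilon_g\chi(g)\tau_g\bigr)f.
\]
The function $f_\chi$ has degree at most $j-n(\chi)$, where $n(\chi)$ is the number of $g\in R$ with $\chi(g)=-\varepsilon_g$. It remains to choose the signs.

(1) Here $|R|\ge2j+2$. As \eqref{eq_X} remains true for subsets of $R$, we may assume $|R|=2j+2$. There are three possibilities.
\begin{itemize}
\item[(a)] $j=1$ and $R$ is a cycle. Take all signs $+1$. Then $n(\chi)\ge2$ for $\chi\ne1$, so $F=f_1$ has degree at most $1$.
\item[(b)] $j=1$ and $R$ consists of a cycle of size three and an element of class $v$, say. Take the sign $-1$ on the cycle and $+1$ on the fourth element.
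\item[(c)] $j=2$ and $R$ misses one non-zero class $v$. Take all signs $-1$.
\end{itemize}
In (b) and (c) we have $n(\chi)\ge j$, with equality only if $\chi\neq1$ and $\chi(v)=1$. So $F$ is a linear combination of the non-trivial characters of $(G/K)/\langle v\rangle$, and its four values on this group have sum zero. As $F(0)=1$, a second value is non-zero. Hence $X(T)$ avoids a subgroup of index two.

(2) Here $|R|=2j+1$. Again there are three possibilities.
\begin{itemize}
\item[(d)] $R$ is a cycle, of size three or seven. Take all signs $-1$. Then $n(\chi)\ge j$ for all $\chi$, and $n(1)>j$. So $F$ is a linear combination of non-trivial characters of $G/K$. As before it is non-zero on two classes, including $0$. Hence $X(T)$ avoids a subgroup of index four containing $K$, and it is $2$-separable.
\item[(e)] $j=1$ and the classes of $R$ form a basis. Take all signs $+1$.
\item[(f)] $j=2$. The class $s$ of $\s(R)$ is the sum of the two missing classes, so it is the class of some $r\in R$. The other four classes of $R$ form two cosets of $\langle s\rangle$. Take $\varepsilon_r=-1$ and all other signs $+1$.
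\end{itemize}
In (e) and (f) the sums $\s(T)$ and $\s(R)$ have the same non-zero class. We have $n(1)=j-1$, $n(\chi)\ge j$ for $\chi\in\Omega$, and $n(\chi)>j$ for the other three characters. So $F$ is an affine function plus a linear combination of the characters in $\Omega$. Since $F(0)=1$, it has the form \eqref{eq_ql}.
\end{proof}

\subsection{Two consecutive doublings}

\begin{proposition}\label{prop_four}
Suppose that $H$ has Property $\PP_3$ or that $H=C_6$. Then $H^{(2)}$ and $H^{(4)}$ have Property $\PP_1$.
\end{proposition}

\begin{proof}
Put $G=H^{(4)}$ and $K=2G=H^{(2)}$, so that $2K=H$. In either case $H$ has Property $\PP_2$. By \eqref{eq_def}, a sequence with $\delta(T)\le1$ has $\delta(T')\le2$. So Lemmas \ref{lem_step} and \ref{lem_transfer}(1) show that $K$ has Property $\PP_1$. By Lemma \ref{lem_step} again, $\dd(G)=\dd^*(G)$.

Assume that $T$ is zero-sum free over $G$, that $\delta(T)=1$, and that $X(T)$ is not $1$-separable. Let $(R,T')$ be a reduction of $T$. By Lemma \ref{lem_transfer}(1), the set $X(T')$ is not $\delta(T')$-separable. Hence $\delta(T')=2$, and \eqref{eq_def} and Lemma \ref{lem_step} give $|R|=6$. We regard $R$ as the edge set of a complete graph, as above. Let $e'$ be the edge opposite to $e$, and let $Q_e=R\setminus\{e,e'\}$.

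Let $x\in X(T)$. Since $\delta(Tx)=0$, Lemma \ref{lem_step} shows that the class of $x$ is neither $0$ nor the missing class $v$. The classes of two opposite edges form, together with $0$ and $v$, a subgroup of index two. Since $X(T)$ is not $1$-separable, it meets the class of at least one of these two edges. By the symmetry of $X(T)$, we can thus choose for each $e\in R$ an element $x_e\in X(T)$ in the class of $e$, in such a way that $x_e+x_{e'}=-\s(T)$. Put
\[
p_e=x_e+e\in K,\qquad d_e=x_e-e\in K.
\]
For a cycle $C$, we get from \eqref{eq_X} that
\begin{equation}\label{eq_points}
\begin{aligned}
p_e,\ \s(C),\ p_e+\s(C)&\in X(T')&&\text{if }e\notin C,\\
\s(C),\ d_e+\s(C)&\in X(T')&&\text{if }e\in C.
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{eq_sum}
p_e+p_{e'}+\s(Q_e)=-\s(T').
\end{equation}
The cycles avoiding $e$ are $Q_e$ and the two triangles through $e'$. Their sums add up to $2e'+2\s(Q_e)$, while all seven cycle sums add up to $4\s(R)\in2K$. Hence
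\begin{equation}\label{eq_label}
\sum_{C\not\ni e}\s(C)\equiv\sum_{C\ni e}\s(C)\equiv 2e'\pmod{2K}.
\end{equation}
Multiplication by $2$ induces an isomorphism $G/2G\to K/2K$. So the six elements $2e'$ and the element $2\s(R)$ represent the seven non-zero classes of $K/2K$.

Now take a reduction $(R',T'')$ of $T'$. By \eqref{eq_def} we have $\delta(T'')\le3$, with equality only if $|R'|=7$. Since $X(T')$ is not $2$-separable, Lemma \ref{lem_transfer} leaves two cases.

\medskip
\noindent\textbf{Case 1:} $T'$ is quasi-linear.

Let $\Omega$ and $F\colon K\to\F_\ell$ be as in \eqref{eq_ql}. For $y\in K$ put $[y]=\{\chi\in\Omega\colon\chi(y)=-1\}$. This identifies $K/2K$ with the group of even subsets of $\Omega$ under symmetric difference, which we write as $+$. We have $[\s(T')]=\Omega$. We write $[C]$ for $[\s(C)]$, and call $w(A)=\sum_{\chi\in A}w_\chi$ the weight of $A\subset\Omega$. Then
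\[
F(y+y')-F(y)-F(y')+1=w([y]\cap[y'])\qquad(y,y'\in K).
\]

To an edge $e$ we attach its \emph{label} $E=[2e']$ and the sets $P=[p_e]$ and $D=[d_e]$. The corresponding sets for $e'$ are denoted by $E'$, $P'$, $D'$. Put $Z=[2\s(R)]$. The six labels are the non-empty even sets other than $Z$, and
\[
E'=E+Z,\qquad D=P+E'.
\]
As $F$ vanishes on $X(T')$, the relations \eqref{eq_points}, \eqref{eq_label}, \eqref{eq_K4} and \eqref{eq_sum} yield the following.
\begin{itemize}
\item[(I)] The three sets $P\cap[C]$ with $e\notin C$ have weight $1$ and sum $P\cap E$.
\item[(II)] The four sets $D\cap[C]$ with $e\in C$ have equal weights and sum $D\cap E$.
\item[(III)] $\sum_tw([t])-\sum_Qw([Q])=2$ and $\sum_t[t]=\sum_Q[Q]$.
\item[(IV)] $P+P'+[Q_e]=\Omega$.
\end{itemize}
We show that these conditions are contradictory, starting with two consequences for a single edge.

\medskip
\noindent\textbf{Assertion A.} \emph{Let $|E|=2$. Then either $w(P\cap E)=1$, or $P=\Omega$ and we can write $E=\{a,b\}$ and $\Omega\setminus E=\{c,d\}$ so that}
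\begin{equation}\label{eq_exc}
w_a-w_b=1,\qquad w_c=w_d=-w_b.
\end{equation}
\emph{In particular, $P\cap E\ne\emptyset$.}

If two of the three sets in (I) coincide, the third is $P\cap E$ and we are done. So suppose they are distinct. The three non-empty subsets of a pair cannot all have weight $1$, so $P=\Omega$. Suppose first that all three sets are pairs. Since their sum is a pair, two of them are complementary and the third is $\Omega\setminus E$. Then $w(\Omega)=2$ and $w(E)=1$. Otherwise the sets are $\Omega$, $\{a,c\}$ and $\{a,d\}$ for a suitable naming, and \eqref{eq_exc} follows.

\medskip
\noindent\textbf{Assertion B.} \emph{Let $D=\{a,b\}$. If $D\cap E=\{a\}$, then $w_a=0$. If $D=E$, then $w_a=\pm w_b$.}

In the first case $a$ lies in an odd number, and $b$ in an even number, of the four sets in (II). So membership of $a$ is not determined by membership of $b$, and two of the sets differ exactly in $a$. In the second case neither membership is constant, so two of the sets differ in both $a$ and $b$. Comparing weights proves the assertion.

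\medskip
\noindent\emph{Case 1.1: $Z=\Omega$.}
The labels are the six pairs, and $D\cap E=P\cap E$. If this intersection had one element, its weight would be $1$ by Assertion A and $0$ by Assertion B. Hence $P\in\{E,\Omega\}$ for every edge. By (I) we have $[Q_e]\ne\emptyset$, so (IV) shows that at least one of $P,P'$ equals $\Omega$.

Suppose all pairs have weight $1$. Then all $w_\chi$ equal $\frac12$ and $w(\Omega)=2$. By (I), if a cycle $C$ avoids an edge with $P=\Omega$, then $[C]$ is a pair. If it avoids an edge with $P=E$, then $[C]\in\{E,\Omega\}$. So each $[Q]$ is a pair, and (IV) shows that of two opposite edges one has $P=\Omega$ and the other has $P=E=[Q_e]$. In particular, at most two triangles have $[t]=\Omega$, and the others give pairs. By the first equation in (III), exactly one triangle $t_0$ has $[t_0]=\Omega$. The three edges $e$ avoided by $t_0$ have $P=E$, and the second triangle avoiding such an edge has $[t]=[Q_e]$. These are the three triangles other than $t_0$. Thus $\sum_t[t]=\Omega+\sum_Q[Q]$, contradicting (III).

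Suppose instead that some label $E$ has weight different from $1$. By Assertion A its edge has $P=\Omega$, so $D=E$, and \eqref{eq_exc} holds. Assertion B now gives $w_a=w_c=w_d=\frac12$ and $w_b=-\frac12$. The three labels containing $b$ have weight $0$, so their edges have $P=\Omega$. A cycle avoiding an edge with $P=\Omega$ has $w([C])=1$, and this applies to all quadrangles. If a triangle $t$ avoids no such edge, the three edges it avoids have as labels the pairs in $\{a,c,d\}$. By (I), the set $[t]$ contains these pairs, so $[t]=\Omega$ and again $w([t])=1$. Now (III) reads $4-3=2$, a contradiction.

\medskip
\noindent\emph{Case 1.2: $|Z|=2$.}
Write $\Omega=\{1,2,3,4\}$, abbreviate $\{a,b\}$ to $ab$, and let $Z=12$. The labels of opposite edges are $13,23$, then $14,24$, and finally $34,\Omega$. For the edge with label $13$ we have $D=P+23$, and Assertions A and B give:
\[
\begin{array}{c|c|l}
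P&D&\text{consequence}\\\hline
23&\emptyset&w_3=1\\
34&24&w_3=1\\
13&12&w_1=0,\ w_3=1\\
\Omega&14&w_1=0,\text{ and }w_3=1\text{ or }(w_2,w_3,w_4)=(1,-1,1)\\
12&13&w_1=1,\ w_3=\pm1\\
14&\Omega&w_1=1
\end{array}
\]
The same table, with $1$ and $2$ interchanged, applies to the opposite edge.

Suppose both edges fall under the last row, that is, $P=14$ and $P'=24$. Then $w_1=w_2=1$. By (IV) we have $[Q_e]=34$, and (I) gives $w_4=1$. Since $D=D'=\Omega$ and two quadrangles contain both edges, (II) shows that the six cycles other than $Q_e$ have a common weight $u$. By (III), $w_3=2u-3$. For a triangle $t$ avoiding $e$, condition (I) says that $[t]$ contains exactly one of $1$ and $4$. So $u=2$ or $u=1+w_3$, and either value gives $w_3=1$.

Together with the table and the symmetry between $3$ and $4$, this proves for $a\in\{3,4\}$ that
\begin{equation}\label{eq_w}
w_a=1,\qquad\text{or}\qquad w_a=-1\ \text{ and }\ w_1\in\{0,1\}.
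\end{equation}

Now consider the edge with label $34$, for which $D=\Omega\setminus P$. If $|P\cap E|=1$, then Assertion B gives $w_3=0$ or $w_4=0$, contrary to \eqref{eq_w}. So $P\in\{34,\Omega\}$. The alternative \eqref{eq_exc} would force $w_a=-1$, $w_b=1$ and $w_1=-1$, again contrary to \eqref{eq_w}. Hence $w_3+w_4=1$, which means that $\ell=3$ and $w_3=w_4=-1$. The table and its counterpart now show that $w_1=w_2=1$, and that the edge with label $13$ has $P\in\{12,14\}$.

The edges with labels $34$ and $13$ are adjacent, so some triangle $t$ avoids both. Condition (I) for the first edge gives $[t]\in\{34,\Omega\}$. For the second edge we then get $w(P\cap[t])\in\{0,-1\}$, contradicting (I). This completes Case 1.

\medskip
\noindent\textbf{Case 2:} $H=C_6$, $|R'|=7$ and $|T''|=2$.

Here $\s(T')\in2K$. Call the seven cycles of size three in $R'$ \emph{lines}. Let $e\in R$, let $C\subset R$ be a cycle avoiding $e$, and put
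\[
y_1=p_e,\qquad y_2=\s(C),\qquad y_3=-\s(T')-y_1-y_2.
\]
The sequence $T'y_1y_2$ is zero-sum free, so $T'y_1y_2y_3$ is a minimal zero-sum sequence. Deleting any $y_i$ leaves a zero-sum free sequence with $\delta=0$. By Lemma \ref{lem_step}, no $y_i$ lies in $2K$. Their classes in $K/2K$ have sum zero, so they are the classes of a line $L=\{r_1,r_2,r_3\}$, numbered accordingly. Then
\[
T''(y_1+r_1)(y_2+r_2)(y_3+r_3)\,\s(R'\setminus L)
\]
is a minimal zero-sum sequence of length six over $C_6$. Hence $T''=g^2$ and $\s(R'\setminus L)=g$ for a generator $g$.

For every line $M$, the elements $\s(M)$ and $\s(R'\setminus M)$ and their sum $\s(R')$ lie in $X(T'')=\{g,2g,3g\}$. If $\s(R')=2g$, all cycles other than $R'$ have sum $g$, and \eqref{eq_K4} for six elements of $R'$ gives $4g=3g$. So $\s(R')=3g$ and $\s(R'\setminus M)\in\{g,2g\}$. These seven elements add up to $4\s(R')=0$, so exactly two of them equal $g$. Thus at most two lines occur as $L$. Choose a non-zero class $u\in K/2K$ lying on neither.

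We pass to $W=(K/2K)/\langle u\rangle\cong C_2^2$. Whenever $e\notin C$, the elements $p_e$ and $\s(C)$ are distinct and non-zero in $W$. By \eqref{eq_label}, each $2e'$ is a sum of three elements outside the subgroup $\{0,p_e\}$ of $W$, so it is non-zero in $W$. Therefore $u$ is the class of $2\s(R)$, and both sums in \eqref{eq_K4} vanish in $W$. It follows that the three quadrangles take the three non-zero values of $W$, and that the four triangles take non-zero values $\alpha,\alpha,\beta,\beta$.

If $\alpha\ne\beta$, choose $e$ so that each of $e$ and $e'$ is avoided by triangles of both values. If $\alpha=\beta$, choose $e$ with $\s(Q_e)\ne\alpha$ in $W$. In either case only one value is left for $p_e$ and $p_{e'}$, so they agree in $W$. By \eqref{eq_sum}, $\s(Q_e)=0$ in $W$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

By Lemma \ref{lem_base}, either $H$ has Property $\PP_3$, or $H=C_6$ and $H$ has Property $\PP_2$. By Proposition \ref{prop_four}, each of $H$, $H^{(2)}$ and $H^{(4)}$ has Property $\PP_1$. Applying Lemma \ref{lem_step} to these three groups gives $\dd(H^{(m)})=\dd^*(H^{(m)})$ for every divisor $m$ of $8$ or $12$. \qed

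\end{document}
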